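\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\epsilon}
\newcommand{\Sig}{\mathbf{\Sigma}^1_2}
\newcommand{\pr}{\operatorname{pr}}

\title{Agnostic insurability of dependent losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An insurer watches a sequence of unbounded losses whose law lies in a known class. After a finite time it must begin to announce a finite upper bound on each coming loss. The class is \emph{insurable} if the probability that any of these bounds is ever exceeded can be made arbitrarily small. For i.i.d.\ losses, Santhanam and Anantharam proved that a class is insurable exactly when none of its members is \emph{deceptive}.

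We extend deception to dependent losses and prove the same equivalence for every class of recurrent Markov chains of bounded order, every class of stationary hidden Markov models with boundedly many hidden states, and every class of stationary processes obeying a uniform law of large numbers. No mixing assumption is made in the first two cases. Under arbitrary dependence, a $\sigma$-compact class is insurable exactly when no mixture of its members is deceptive.

We also show where such characterizations end. Without a bound on the order or on the number of hidden states, insurability of stationary ergodic classes is $\Sig$-complete. It is then not equivalent to the absence of deceptive objects of any Borel-definable kind.
\end{abstract}

\section{Introduction}

An insurer that does not cap its payments has to anticipate losses larger than any it has seen. Santhanam and Anantharam~\cite{SA} asked when this can be done knowing only a class of possible laws for the losses. They settled the question for independent and identically distributed (i.i.d.) losses. The only obstruction is a distribution in the class whose arbitrarily close neighbors have unbounded percentiles. They proposed dependent losses, and Markov losses in particular, as a further problem. That problem is the subject of this paper.

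Dependence brings two new difficulties.

\paragraph{Slow mixing}
A long i.i.d.\ sample locates the model in a small neighborhood, with a confidence that the observer can compute. A long dependent sample may describe only the regime the process happens to be in. In a class with no bound on mixing times, the insurer cannot first locate the model and then set bounds suited to its neighborhood.

\paragraph{Imitation of many models}
A dependent model can behave for a long time like a model drawn at random from a large family. It may resemble each member of that family with negligible probability, and still mislead every insurer that is obliged to serve all of them.

\paragraph{Formulation}
We keep the problem of~\cite{SA} and change only the models. The insurer may wait, but under each model in the class it must almost surely enter. From then on it names a finite bound on every loss before that loss is revealed, and it is bankrupt if a bound is ever exceeded.

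\paragraph{Eventual almost sure prediction}
The closest work after~\cite{SA} is that of Wu and Santhanam~\cite{WS}. For arbitrary processes and observable errors, they characterize when a predictor can make only finitely many errors almost surely. Insurability asks in addition for a stopping rule that announces that the errors are over. For this they give a sufficient condition, a countable cover by uniformly predictable subclasses that can be identified from data, and show that it is tight for i.i.d.\ processes. A compression analogue of~\cite{SA}, also for i.i.d.\ sources, appears in~\cite{SAS}. We know of no earlier necessary and sufficient condition for insurability that covers even first order Markov chains.

\paragraph{Sequential testing}
An entry rule resembles a sequential test of power one. Ramdas~\cite{R} recently characterized the existence of such tests in i.i.d.\ models through countable families of events on finite blocks. As in~\cite{SA,WS,R}, we combine countably many tests with summable error budgets. Our use of mixtures follows the convex hull argument of Le Cam and Kraft~\cite{Kr}. That limits of ergodic models can be mixtures, and that this governs what can be tested, is the theme of Ryabko~\cite{Ry}. Our negative result is related to the theorem of Preiss~\cite{P} that a compact set of probability measures on the rationals need not be tight.

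\paragraph{Results}
Section~\ref{s:results} defines deception for arbitrary models. Our main result, Theorem~\ref{t:main}, says that a class with bounded memory is insurable iff none of its members is deceptive. The theorem of~\cite{SA} is the i.i.d.\ case. We get around slow mixing by testing a property of the current hidden state instead of locating the model. Theorem~\ref{t:compact} treats $\sigma$-compact classes with any dependence. Theorem~\ref{t:complete} shows that no condition of this kind covers all stationary ergodic classes. Examples are in Section~\ref{s:ex}, and the proofs are in Sections~\ref{s:nec}--\ref{s:limits} and the Appendix.

\section{Precise formulation of the problem}

Losses $X_1,X_2,\ldots$ take values in $\N=\{0,1,\ldots\}$. A \emph{model} is any probability measure on $\N^\infty$, and a \emph{class} $\cP$ is any nonempty set of models. We write $x_i^j$ for $x_i,\ldots,x_j$, and $\N^*$ for the set of finite strings, the empty string included. The \emph{cylinder} $[w]$ is the set of sequences beginning with the string $w$, and $p(w):=p([w])$.

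\begin{definition}
A \emph{scheme} is a map $\Phi:\N^*\to\N\cup\{\infty\}$ which, if finite on a string, is finite on all its extensions. It \emph{enters} if $\Phi(X_1^n)<\infty$ for some $n\ge0$. It goes \emph{bankrupt} if $X_{n+1}>\Phi(X_1^n)$ for some $n\ge 0$.
\end{definition}

\begin{definition}
A class $\cP$ is \emph{insurable} if for every $\eta>0$ there is a scheme which, under every $p\in\cP$, enters almost surely and goes bankrupt with probability at most $\eta$.
\end{definition}

As observed in~\cite{SA}, this is equivalent to staying solvent by setting premiums. A bound can be charged as the premium, and the capital in hand can be announced as the bound. That argument does not involve independence.

We have not made almost sure entry part of the definition of a scheme, because we will assemble schemes from pieces. Call an event \emph{open} if it is a union of cylinders. A \emph{ceiling} is a function $f:\{1,2,\ldots\}\to\N$, and
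\[
V_f:=\{x\in\N^\infty: x_i>f(i)\text{ for some }i\}
\]
is the event that the ceiling is broken. Raising $f$ shrinks $V_f$.

\begin{observation}\label{o:glue}
Given countably many open events $O_j$ and ceilings $f_j$, there is a scheme that enters exactly on $\bigcup_jO_j$ and goes bankrupt only on $\bigcup_j(O_j\cap V_{f_j})$.
\end{observation}

\begin{proof}
Take $\Phi(x_1^n):=\min\{f_j(n+1):[x_1^n]\subseteq O_j\}$, with $\min\emptyset=\infty$.
\end{proof}

\section{Statement of the main results}\label{s:results}

\subsection{Deceptive models}

An event is \emph{elementary} if it is a finite, possibly empty, union of cylinders. These cylinders can be taken disjoint. There are countably many elementary events. The \emph{exposure} of an elementary event $A$ is
\[
\kappa(A):=\inf_f\ \sup_{q\in\cP}\ q(A\cap V_f),
\]
the infimum being over ceilings. Exposure is monotone. It is also finitely subadditive, since the maximum of two ceilings is a ceiling.

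\begin{definition}
A model $\mu$ is \emph{deceptive} for $\cP$ if there is $\delta>0$ such that every elementary event $A$ with $\mu(A)>1-\delta$ has $\kappa(A)\ge\delta$.
\end{definition}

Thus, whatever finite evidence for $\mu$ we demand and whatever ceiling we set, some member of $\cP$ has a fixed chance of both supplying the evidence and breaking the ceiling.

We give the set of models the metrizable topology in which $p_n\to p$ means $p_n(w)\to p(w)$ for all $w$. This is weak convergence. A \emph{mixture} of $\cP$ is a model $\int p\,\pi(dp)$, where $\pi$ is a Borel probability measure on $\cP$. Every member of $\cP$ is a mixture.

\subsection{Classes with bounded memory}

Let $d,k\ge1$. A \emph{$(d,k)$-model} is the law of a loss sequence for which there are unobserved variables $Z_n\in\{1,\ldots,k\}$ such that
\[
S_n:=(X_{n-d+1}^n,Z_n),\qquad n\ge d,
\]
is a time homogeneous Markov chain. We call it \emph{stationary} if this chain can be taken stationary. Hidden Markov models with $k$ regimes and arbitrary loss distributions in each regime are $(1,k)$-models. The $(d,1)$-models are the Markov chains of order $d$. We call such a chain \emph{recurrent} if $(S_n)$ almost surely reaches a recurrent state. This allows any initial law, transient states, several closed classes, and null recurrence.

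\begin{definition}
A class has \emph{bounded memory} if there are $d$ and $k$ such that each member is a stationary $(d,k)$-model or a recurrent Markov chain of order $d$. A class of stationary models is \emph{uniformly ergodic} if, for every string $v$, the frequency of $v$ among the first $t$ starting positions converges to $q(v)$ in $q$-probability as $t\to\infty$, uniformly over $q$ in the class.
\end{definition}

By Chebyshev's inequality, stationary models with a common strong mixing rate form a uniformly ergodic class.

\subsection{Necessary and sufficient conditions}

\begin{theorem}\label{t:main}
Let $\cP$ have bounded memory or be uniformly ergodic. Then $\cP$ is insurable iff no member of $\cP$ is deceptive.
\end{theorem}

No topological or measurability condition is placed on $\cP$. The next proposition, proved in the Appendix, makes the criterion explicit. For a first order chain $p$ we fix a transition matrix and write its entries as $p(b|a)$. A set of distributions on $\N$ is \emph{tight} if their tails tend to zero uniformly.

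\begin{proposition}\label{p:forms}
Let $p\in\cP$.
\begin{enumerate}
\item[(i)] Suppose $\cP$ consists of recurrent first order chains. Then $p$ is deceptive iff there are $\delta>0$ and a string $w$, with $p(w)>0$ and last symbol in a recurrent class $\Gamma$ of $p$, with the following property. For every finite $F\subseteq\Gamma$, every $\eps>0$ and every ceiling $f$, some $q\in\cP$ satisfies
\[
|q(b|a)-p(b|a)|<\eps\ \text{ for all }a,b\in F,
\qquad\text{and}\qquad q([w]\cap V_f)>\delta.
\]
\item[(ii)] Suppose $\cP$ consists of i.i.d.\ models. Then $p$ is deceptive iff no $\ell_1$ neighborhood of its marginal, within the set of marginals of $\cP$, is tight.
\item[(iii)] Suppose $\cP$ consists of stationary models and $p$ is ergodic. Then $p$ is deceptive iff there is $\delta>0$ such that, for every finite $W\subset\N^*$ and every ceiling $f$, some $q\in\cP$ satisfies
\[
q([w]\cap V_f)\ge\delta\,p(w)\quad\text{for all }w\in W.
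\]
\end{enumerate}
\end{proposition}

The condition in (ii) is the definition of deception in~\cite{SA}, where neighborhoods are described by a divergence that induces the $\ell_1$ topology. Theorem~\ref{t:main} therefore contains the main theorem of~\cite{SA}.

Under general dependence we must examine mixtures. A class is \emph{$\sigma$-compact} if it is a countable union of compact sets. Countable classes are $\sigma$-compact, and so are countable unions of families parametrized continuously by open or closed subsets of Euclidean spaces.

\begin{theorem}\label{t:compact}
A $\sigma$-compact class of arbitrary models is insurable iff no mixture of it is deceptive.
\end{theorem}

Our last theorem concerns general classes. Let $\cC=\{0,1\}^\infty$. The $\Sig$ subsets of a Polish space are the projections of coanalytic sets. They include the Borel, analytic and coanalytic sets, and are closed under projection. Some $\Sig$ subsets of $\cC$ have complements that are not $\Sig$; see~\cite[Section 37]{Ke}. Write $\beta_\theta$ for the i.i.d.\ Bernoulli($\theta$) model.

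\begin{theorem}\label{t:complete}
There is a countable class $\cQ$ of stationary ergodic models, each both a Markov chain of finite order and a hidden Markov model with finitely many states, with the following property. For every $\Sig$ set $E\subseteq\cC$ there is a $G_\delta$ set $G\subseteq\cC\times[0,1]$ such that
\[
\cP_z:=\cQ\cup\{\beta_\theta:(z,\theta)\in G\}
\]
is insurable iff $z\in E$.
\end{theorem}

\begin{corollary}\label{c:none}
For a suitable $G$, there is no Polish space $\mathcal W$ and no $\Sig$ relation $R\subseteq\cC\times\mathcal W$ such that $\cP_z$ is insurable iff no $\omega\in\mathcal W$ has $(z,\omega)\in R$. In particular, some class of stationary ergodic models has no deceptive mixture and is not insurable.
\end{corollary}

\section{Examples}\label{s:ex}

The first two examples show that the i.i.d.\ criterion, applied to the marginals of stationary Markov chains, is neither necessary nor sufficient.

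\begin{example}
The stationary first order chains with $X_{n+1}\le X_n+1$ are insured by $\Phi(x_1^n)=x_n+1$. Every distribution on $\N$ is the marginal of such a chain, for instance of one that never moves. So no neighborhood of any marginal is tight.
\end{example}

\begin{example}
For $n\ge2$ and $L\ge1$, let $q_{n,L}$ be the stationary chain on $\{0,L\}$ that changes state with probability $1/n$. Let $\cP$ consist of these chains and the all zero model $p$. Distinct marginals are at $\ell_1$ distance $1$, so each has a tight neighborhood. However, $q_{n,L}(0|0)=1-1/n$, and for fixed $n$ and $f$ we have $q_{n,L}([0]\cap V_f)\to1/2$ as $L\to\infty$. By Proposition~\ref{p:forms}(i), $p$ is deceptive, and $\cP$ is not insurable.
\end{example}

In Proposition~\ref{p:forms}(i), $\delta$ is chosen before the neighborhood. For i.i.d.\ losses the order is immaterial, since a small risk is run again at every step. For Markov losses it matters.

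\begin{example}
For $n,L\ge2$, start a chain at $0$. From $0$ it moves to $1$ with probability $1/n$, moves to $L$ with probability $1/n^2$, and otherwise stays. The states $1$ and $L$ are absorbing. Add the all zero model $p$. In no neighborhood of $p$ are the laws of $X_2$ tight. Yet the scheme that waits for $m$ losses and then announces $\max\{1,\text{last loss}\}$ goes bankrupt with probability at most $(1-1/n)^{m-1}/n\le1/m$. The class is insurable.
\end{example}

\begin{example}
Consider stationary hidden Markov models with at most $k$ regimes, $k\ge2$, and Poisson losses of arbitrary mean in each regime.

Suppose first that all regime transition probabilities are at least $\rho>0$. Given $p$ and $\delta$, choose $m$ with $(1-\rho/2)^m<\delta/2$. Then choose $M$ so that $W=\{0,\ldots,M\}^m$ has $p$-probability at least $1/2$. If some regime of $q$ exceeds $M$ with probability at least $1/2$, then $W$ has $q$-probability below $\delta/2$. The remaining $q$ have uniformly bounded means, so a single ceiling gives $q(V_f)<\delta/2$ for all of them. Summing over $W$ shows that the condition in Proposition~\ref{p:forms}(iii) fails. The class is insurable.

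Without the lower bound $\rho$ it is not. Let $q$ switch with probability $1/n$ between means $0$ and $\lambda$. Then $q([0^m]\cap V_f)\to\frac12(1-1/n)^{m-1}$ as $\lambda\to\infty$, so the all zero model is deceptive.
\end{example}

\section{Necessary condition for insurability}\label{s:nec}

One argument gives necessity in both Theorem~\ref{t:main} and Theorem~\ref{t:compact}.

\begin{theorem}\label{t:nec}
If a class $\cP$ is insurable, then no mixture of $\cP$ is deceptive.
\end{theorem}

\begin{proof}
Fix a mixture $\mu$ and $\delta>0$, and let $\Phi$ insure $\cP$ with $\eta=\delta/2$. It enters almost surely under each member of $\cP$, hence under $\mu$. So there is a finite set $W$ of strings on which $\Phi$ is finite such that $A:=\bigcup_{w\in W}[w]$ has $\mu(A)>1-\delta$.

Let $K$ be the set of sequences in $A$ on which $\Phi$ does not go bankrupt. For each $w\in W$ and each $i$, the sequences in $K\cap[w]$ have only finitely many prefixes of length $i$. This is clear for $i\le|w|$. It follows for larger $i$ by induction, because $x_{i+1}\le\Phi(x_1^i)<\infty$ when $i\ge|w|$. Hence there is a ceiling $f$ with $K\cap V_f=\emptyset$. The scheme is bankrupt on all of $A\cap V_f$, and so $\kappa(A)\le\delta/2$. As $\delta$ was arbitrary, $\mu$ is not deceptive.
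\end{proof}

\section{Sufficient condition for insurability}\label{s:suf}

A model that is not deceptive supplies an event on which it is nearly safe to enter. The task is to use infinitely many such events without adding up their risks.

\subsection{Bounded memory}

Let $\cP$ have bounded memory with parameters $d$ and $k$. Fix a chain $(S_n)$ for each $q\in\cP$, either stationary or recurrent with $Z_n$ constant, and write $q$ for its law as well. For a state $s$ of this chain, let $q_s$ be the law of $(X_{n+1},X_{n+2},\ldots)$ given $S_n=s$.

Fix a string $w$ of length $n\ge d$, and let $u$ be its last $d$ symbols. Let $\sigma_1,\sigma_2,\ldots$ be the successive times $m\ge n$ with $X_{m-d+1}^m=u$, and put $\sigma_i=\infty$ if there are fewer than $i$ such times. On $[w]$ we have $\sigma_1=n$. The $k$ events
\[
D_s:=[w]\cap\{S_n=s\},\qquad s\in\{u\}\times\{1,\ldots,k\},
\]
partition $[w]$. Call $w$ an \emph{anchor} of $p$ if $p(w)>0$ and, $p$-almost surely on $[w]$, every $\sigma_i$ is finite and every $S_{\sigma_i}$ lies in $\{s:p(D_s)>0\}$.

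Under each $p\in\cP$, the loss sequence almost surely begins with an anchor of $p$. If $p$ is stationary, every string of length $d$ and positive probability is an anchor. This follows from Poincar\'e recurrence and the fact that states of stationary probability zero are almost surely never visited. If $p$ is a recurrent chain, every string of positive probability that ends in a recurrent state is an anchor.

\begin{proposition}\label{p:prefix}
For every such $w$ and every $0<\eps<1$ there are open events $O_j\subseteq[w]$ and ceilings $f_j$, $j\ge1$, such that
\begin{enumerate}
\item[(a)] $p\bigl([w]\setminus\bigcup_jO_j\bigr)=0$ whenever $p\in\cP$ is not deceptive and has $w$ as an anchor;
\item[(b)] $q\bigl(\bigcup_j(O_j\cap V_{f_j})\bigr)\le(3k+1)\eps$ for all $q\in\cP$.
\end{enumerate}
\end{proposition}

The idea is to make the ceilings increase with $j$. Each hidden state then incurs the risk of only one ceiling, the first that is valid for it. The tests $O_j$ are there to rule out the earlier ones.

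\begin{proof}
\emph{Description of the tests.}
For an elementary event $A$, write $wA:=\{wy:y\in A\}$. List as $A_1,A_2,\ldots$ all elementary events $A$ with $\kappa(wA)<\eps$, each appearing infinitely often. The empty event is one of them. Choose ceilings $f_1\le f_2\le\cdots$ with
\begin{equation}\label{e:ceil}
\sup_{q\in\cP}q(wA_j\cap V_{f_j})<\eps .
\end{equation}
Put $\gamma=\eps^2/4$. For integers $t_j\ge1$ to be chosen, define on $\{\sigma_{t_j}<\infty\}$
\[
N_j:=\#\{i\le t_j:(X_{\sigma_i+1},X_{\sigma_i+2},\ldots)\notin A_j\},
\]
and let
\[
O_j:=[w]\cap\{\sigma_{t_j}<\infty,\ N_j\le2\gamma t_j\}.
\]
When $O_j$ occurs, finitely many losses show that it does. So $O_j$ is open. For $q\in\cP$, let
\[
B_j^q:=\Bigl\{\sigma_{t_j}<\infty,\ \Bigl|N_j-\sum_{i\le t_j}q_{S_{\sigma_i}}(A_j^c)\Bigr|>\gamma t_j\Bigr\}.
\]
By Lemma~\ref{l:lln} in the Appendix we can choose $t_j$, independently of $q$, so that
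\begin{equation}\label{e:lln}
q(B_j^q)\le\eps2^{-j}\quad\text{for all }q\in\cP.
\end{equation}

\emph{Entry.}
Let $p$ be as in (a), and let $c$ be the least positive value among the $p(D_s)$. As $p$ is not deceptive, some elementary $A'$ has $p(A')>1-\gamma c$ and $\kappa(A')<\gamma c<\eps$. The event $A:=\{y:wy\in A'\}$ is elementary and $wA\subseteq A'$, so $A$ is on our list. By the Markov property,
\[
p(D_s)\,p_s(A^c)=p(D_s\setminus A')<\gamma c .
\]
Thus $p_s(A^c)<\gamma$ whenever $p(D_s)>0$. Take any $j$ with $A_j=A$. Since $w$ is an anchor, almost surely on $[w]\setminus B_j^p$ we have $\sigma_{t_j}<\infty$ and $N_j\le2\gamma t_j$. Hence $p([w]\setminus O_j)\le\eps2^{-j}$. There are infinitely many such $j$, and (a) follows.

\emph{Bankruptcy.}
Fix $q\in\cP$ and a state $s$ with $q(D_s)>0$. Let $R_s$ be the part of $D_s$ on which, for some $t$ with $\sigma_t<\infty$, fewer than $\eps t$ of $S_{\sigma_1},\ldots,S_{\sigma_t}$ equal $s$. Then
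\begin{equation}\label{e:rare}
q(R_s)\le\eps .
\end{equation}
For stationary $q$ this is Lemma~\ref{l:rare}, and for constant $Z_n$ the event is empty.

Let $J$ be the least $j$ with $q_s(A_j^c)\le\eps$, with $J=\infty$ if there is none. It depends on $q$ and $s$ but is not random. Consider an outcome in $D_s$ that lies outside $R_s$ and outside every $B_j^q$. If $j<J$ and $\sigma_{t_j}<\infty$, then
\[
N_j\ \ge\ \sum_{i\le t_j}q_{S_{\sigma_i}}(A_j^c)-\gamma t_j\ \ge\ \eps t_j\cdot\eps-\gamma t_j\ =\ 3\gamma t_j .
\]
So the outcome lies in no $O_j$ with $j<J$. If it lies in some $O_j\cap V_{f_j}$, then $J\le j<\infty$, and it lies in $V_{f_J}$ because $f_J\le f_j$. For finite $J$, \eqref{e:ceil} gives
\[
q(D_s\cap V_{f_J})\le q(wA_J\cap V_{f_J})+q(D_s)\,q_s(A_J^c)\le2\eps .
\]
Together with \eqref{e:rare}, each of the $k$ states contributes at most $3\eps$ outside $\bigcup_jB_j^q$. That union has probability at most $\eps$ by \eqref{e:lln}. This proves (b).
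\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Necessity is Theorem~\ref{t:nec}. Suppose no member is deceptive, and let $\eta>0$.

If $\cP$ has bounded memory, choose $\eps_w\in(0,1)$ for the countably many strings $w$ of length at least $d$ so that $(3k+1)\sum_w\eps_w\le\eta$. Apply Proposition~\ref{p:prefix} to each pair $(w,\eps_w)$, and combine all the resulting events and ceilings by Observation~\ref{o:glue}. By (b), the scheme goes bankrupt with probability at most $\eta$. By (a) it enters almost surely, since the losses almost surely begin with an anchor.

If $\cP$ is uniformly ergodic, run the proof of Proposition~\ref{p:prefix} with $w$ empty, $\sigma_i=i-1$, and a single state $s$, for which $D_s=\N^\infty$ and $q_s=q$. Now $N_j/t_j$ is the frequency of $A_j^c$ along the first $t_j$ shifts. Since $A_j$ is a finite disjoint union of cylinders, uniform ergodicity gives \eqref{e:lln} for large $t_j$. The event $R_s$ is empty, and the other steps are unchanged. The resulting scheme enters almost surely and goes bankrupt with probability at most $4\eps$.
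\end{proof}

\subsection{Arbitrary dependence}

\begin{proof}[Proof of Theorem~\ref{t:compact}]
Only sufficiency remains. Suppose no mixture is deceptive. Let $\cK\subseteq\cP$ be compact and nonempty, and let $\eps>0$. We claim that there are an elementary event $A$ and a ceiling $f$ with
\begin{equation}\label{e:unif}
\inf_{p\in\cK}p(A)\ge1-2\eps
\qquad\text{and}\qquad
\sup_{q\in\cP}q(A\cap V_f)\le2\eps .
\end{equation}

In the space $C(\cK)$ of continuous functions, let $H$ be the convex hull of the functions $p\mapsto p(A)$, where $A$ is elementary and $\kappa(A)<\eps$. Suppose $H$ misses the open convex set $U:=\{g:\min g>1-\eps\}$. The Hahn--Banach and Riesz theorems then give a nonzero signed measure $\pi$ on $\cK$ with $\int h\,d\pi\le\int g\,d\pi$ for all $h\in H$ and $g\in U$. Since $U$ is closed under adding nonnegative functions, $\pi$ is positive. Normalize it to have mass one. The mixture $\mu=\int p\,\pi(dp)$ satisfies $\mu(A)\le1-\eps$ whenever $\kappa(A)<\eps$. So $\mu$ is deceptive, a contradiction.

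Hence there are elementary events $A_1,\ldots,A_r$ of exposure below $\eps$ and a convex combination $\varphi=\sum_i\lambda_i1_{A_i}$ with $\E_p\varphi>1-\eps$ for all $p\in\cK$. Take one ceiling $f$ with $\sup_qq(A_i\cap V_f)<\eps$ for every $i$. The event $A:=\{\varphi\ge1/2\}$ is a union of intersections of the $A_i$, so it is elementary. The inequalities $1_{A^c}\le2(1-\varphi)$ and $1_A\le2\varphi$ give \eqref{e:unif}.

Finally, write $\cP$ as an increasing union of compact sets $\cK_j$, $j\ge1$. Apply \eqref{e:unif} to $\cK_j$ with $2\eps=\eta2^{-j}$, and combine the events and ceilings by Observation~\ref{o:glue}. Bankruptcy has probability at most $\eta$. Each $p\in\cP$ lies in $\cK_j$ for all large $j$, so entry has probability one.
\end{proof}

\section{Limits of the conditions}\label{s:limits}

\subsection{A covering problem}

Let $m$ be a finitely supported probability measure on $[0,1]$, and let $n,L\ge2$. Form a block of length $n$ by drawing $\theta$ from $m$, emitting $n-1$ independent Bernoulli($\theta$) losses, and then emitting $L$. Concatenate independent blocks, and begin at a uniformly chosen position of the first block. Call the resulting model $q_{m,n,L}$.

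This model is a function of a finite, irreducible, stationary chain that records $\theta$, the position in the block and the current loss. It is therefore a stationary ergodic hidden Markov model. It is also a Markov chain of order $n$, since any $n$ consecutive losses include an $L$, at which the process starts afresh.

For a nonempty set $M$ of such measures and a set $\Theta\subseteq[0,1]$, put
\[
\cQ(M):=\{q_{m,n,L}:m\in M,\ n,L\ge2\},\qquad
\cP(\Theta,M):=\cQ(M)\cup\{\beta_\theta:\theta\in\Theta\}.
\]
Bernoulli models never break a ceiling $f\ge1$, so exposure in $\cP(\Theta,M)$ does not depend on $\Theta$.

\begin{lemma}\label{l:cover}
The class $\cP(\Theta,M)$ is insurable iff for every $\eta>0$ there is an open subset $U$ of $[0,1]$ with $\Theta\subseteq U$ and $\sup_{m\in M}m(U)\le\eta$.
\end{lemma}

\begin{proof}
Suppose $\Phi$ insures the class with bankruptcy probability at most $\eta/2$. The polynomials $e_N(\theta):=\beta_\theta(\Phi(X_1^N)<\infty)$ increase with $N$ to a limit $e(\theta)$. So $U:=\{e>1/2\}$ is open, and it contains $\Theta$. Fix $m\in M$ and $n>N\ge1$. Take $L\ge2$ larger than every finite value of $\Phi$ on binary strings shorter than $n$. Under $q_{m,n,L}$, the scheme goes bankrupt if the first $L$ comes after time $N$ and $\Phi(X_1^N)<\infty$. Hence
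\[
(1-N/n)\int e_N\,dm\le\eta/2 .
\]
Letting $n\to\infty$ and then $N\to\infty$ gives $m(U)\le2\int e\,dm\le\eta$.

Conversely, let $U$ be as in the statement, with $\eta<1$. Let $I_t$ be the set of points of $[0,1]$ within $\sqrt{\ln(2t(t+1)/\eta)/(2t)}$ of the mean of the first $t$ losses. By Hoeffding's inequality, $\beta_\theta(\theta\notin I_t\text{ for some }t)\le\eta$. Enter at the first $t\ge1$ with $X_t\ge2$ or $I_t\subseteq U$. From then on announce the maximum of $1$ and all past losses.

Under $\beta_\theta$ with $\theta\in\Theta$, this scheme enters almost surely by the strong law, and it never goes bankrupt. Under $q_{m,n,L}$ it enters by time $n$, and it can go bankrupt only if it enters before the first $L$. In that case the parameter of the first block lies in $U$ or outside one of the intervals $I_t$ formed so far. This has probability at most $2\eta$.
\end{proof}

\begin{example}\label{x:mix}
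Let $M=\{m_j:j\ge1\}$, with $m_j$ uniform on $\{1/j,2/j,\ldots,1\}$. Let $\Theta$ be a compact set of irrationals with Lebesgue measure $c>0$. Every open $U\supseteq\Theta$ has $\liminf_jm_j(U)\ge c$, so the $\sigma$-compact class $\cP(\Theta,M)$ is not insurable.

On the other hand, each $\theta\in\Theta$ lies in an open interval $U$ of length below $\eps$ that contains no fraction with denominator at most $1/\eps$. Then $\sup_jm_j(U)\le2\eps$, so $\cP(\{\theta\},M)$ is insurable. By Theorem~\ref{t:nec}, and because exposure does not depend on $\Theta$, no member of $\cP(\Theta,M)$ is deceptive.
\end{example}

Thus mixtures are needed in Theorem~\ref{t:compact}, and neither the bound on $d$ nor the bound on $k$ can be removed from Theorem~\ref{t:main}.

Recurrence cannot be removed either. For an injection $\iota:\N^*\to\N$, the sequence $\iota(X_1^n)$, $n\ge1$, is a first order Markov chain under any model. Given the past, a finite bound on the next loss yields one on the next coded loss, and conversely. Elementary events correspond under the coding, and a set of sequences lies under some ceiling iff its image does. So the coding preserves both insurability and deception, and it can be applied to Example~\ref{x:mix}.

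\subsection{Completeness}

We use two standard facts from~\cite{Ke}. Here $\pr:\cC^2\to\cC$ is projection on the first coordinate.

First, analytic sets are projections of $G_\delta$ sets along $\cC$~\cite[Section 14]{Ke}. So every $\Sig$ set $E\subseteq\cC$ has the form
\begin{equation}\label{e:normal}
E=\{z:\pr H^z\ne\cC\},\qquad H^z:=\{(a,b):(z,a,b)\in H\},
\end{equation}
for some $G_\delta$ set $H\subseteq\cC^3$.

Second, if $B\subseteq\cC^2$ is Borel with $\pr B=\cC$ and $\pi$ is a finite Borel measure on $\cC$, then $\pi(\cC\setminus\pr K)$ can be made arbitrarily small with $K\subseteq B$ compact. This is a case of Choquet's capacitability theorem~\cite[Section 30]{Ke}.

\begin{proof}[Proof of Theorem~\ref{t:complete}]
\emph{The class $\cQ$.}
Let $Y$ be the space of $0$--$1$ arrays $y=(y_{j,R})$, indexed by integers $j\ge1$ and clopen sets $R\subseteq\cC^2$. The index set is countable, so we may identify $Y$ with the middle thirds set in $[0,1]$. An array codes the compact sets
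\[
K_j(y):=\cC^2\setminus\bigcup\{R:y_{j,R}=1\},\qquad j\ge1,
\]
and every sequence of compact subsets of $\cC^2$ has a code. For $a\in\cC$, the set
\[
U_{j,a}:=\{y:a\notin\pr K_j(y)\}
\]
is open in $Y$, since $\{a\}\times\cC$ is compact. Let $Y_0$ be the countable set of arrays with finitely many ones. Let $M$ consist of the probability measures $m$ with finite support in $Y_0$ and rational weights such that
\[
m(U_{j,a})\le1/j\quad\text{for all }j\text{ and }a .
\]
The set $M$ is countable and contains the point mass at the zero array. Take $\cQ:=\cQ(M)$.

\emph{The set $G$.}
Given $E$ as in \eqref{e:normal}, put
\[
G:=\{(z,y)\in\cC\times Y:K_j(y)\subseteq H^z\text{ for all }j\},
\]
and let $G^z$ be its section at $z$. For open $O\subseteq\cC^3$, compactness shows that $\{z\}\times K_j(y)\subseteq O$ is an open condition on $(z,y)$. So $G$ is $G_\delta$. We have $\cP_z=\cP(G^z,M)$. Since $G^z$ and the measures in $M$ live on $Y$, we may use relatively open subsets of $Y$ in Lemma~\ref{l:cover}.

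\emph{If $z\in E$, the class is insurable.}
Choose $a\notin\pr H^z$. For every $j$, the open set $U_{j,a}$ contains $G^z$ and has measure at most $1/j$ under all of $M$. Lemma~\ref{l:cover} applies.

\emph{If $z\notin E$, it is not.}
Let $U\supseteq G^z$ be open. By Lemma~\ref{l:cover} it suffices to find $m\in M$ with $m(U)=1$. The all ones array belongs to $G^z$ and $Y_0$ is dense, so $U\cap Y_0\ne\emptyset$. For $y\in Y_0$, define on the locally compact space $T:=\{1,2,\ldots\}\times\cC$ the function
\[
g_y(j,a):=j\cdot1(y\in U_{j,a}).
\]
The sets $\pr K_j(y)$ are clopen, and all but finitely many equal $\cC$. So $g_y$ is continuous with compact support.

Suppose no convex combination of the $g_y$, $y\in U\cap Y_0$, has supremum norm below $1$. Separating their convex hull from the open unit ball of $C_0(T)$ gives a signed measure of norm one against which each such $g_y$ has integral at least $1$. Since $g_y\ge0$, its total variation measure has the same property. Write $\pi_j$ for the restriction of the latter to $\{j\}\times\cC$. Then
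\begin{equation}\label{e:sep}
\sum_j j\,\pi_j(\cC\setminus\pr K_j(y))\ge1\quad\text{for all }y\in U\cap Y_0 .
\end{equation}
Since $\pr H^z=\cC$, there are compact sets $K_j\subseteq H^z$ with $j\,\pi_j(\cC\setminus\pr K_j)\le2^{-j-1}$. Let $y$ code this sequence. Then $y\in G^z\subseteq U$. Setting all but a sufficiently large finite set of its entries to zero gives $y'\in U\cap Y_0$ with $K_j(y')\supseteq K_j$ for all $j$. The sum in \eqref{e:sep} is at most $1/2$ at $y'$, a contradiction.

So some convex combination has norm below $1$. The inequality is strict, so its weights can be taken rational. These weights form a measure $m\in M$ with $m(U)=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:none}]
Take a $\Sig$ set $E$ whose complement is not $\Sig$. A relation $R$ as in the statement would project onto the complement of $E$, making it $\Sig$. This proves the first assertion.

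A mixture of $\cP_z$ is specified by a probability measure $\pi$ on the disjoint union of $[0,1]$ and the countable set $\cQ$, subject to $\pi(G^z\cup\cQ)=1$. This is a Borel condition on $(z,\pi)$. That the mixture is deceptive is a Borel condition on $\pi$, since there are countably many elementary events, $\delta$ can be taken rational, and $\kappa$ does not depend on $z$. By the first assertion, insurability and the absence of deceptive mixtures disagree for some $z$. By Theorem~\ref{t:nec}, that class $\cP_z$ has no deceptive mixture and is not insurable.
\end{proof}

\section{Concluding remarks}

With bounded memory, insurability is decided one model at a time, however slowly the models mix. For $\sigma$-compact classes it is decided one mixture at a time. For general stationary ergodic classes neither suffices.

Stationarity of the hidden chain was used to find anchors and to prove \eqref{e:rare}. We do not know whether Theorem~\ref{t:main} holds for hidden Markov models with boundedly many regimes and arbitrary initial laws. Our schemes also make no attempt to enter early or to keep the bounds small. The questions in~\cite{SA} about stable premiums and the incentives of the insured are not addressed here.

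\section*{Appendix}

\begin{lemma}\label{l:lln}
Let $q$ be a $(d,k)$-model. Let $\sigma_1,\sigma_2,\ldots\ge d$ be stopping times of $(S_n)$, possibly infinite, with $\sigma_{i+1}\ge\sigma_i+1$. Let the event $A$ depend on the first $\ell\ge1$ coordinates. On $\{\sigma_i<\infty\}$ put
\[
\xi_i:=1\bigl((X_{\sigma_i+1},X_{\sigma_i+2},\ldots)\notin A\bigr)-q_{S_{\sigma_i}}(A^c),
\]
and put $\xi_i:=0$ elsewhere. Then for all $\gamma>0$ and $t\ge1$,
\[
q\Bigl(\Bigl|\sum_{i\le t}\xi_i\Bigr|>\gamma t\Bigr)\le\frac{2\ell}{\gamma^2t}.
\]
\end{lemma}

\begin{proof}
Let $(\cF_n)$ be the filtration of the chain. The strong Markov property gives $\E(\xi_j\mid\cF_{\sigma_j})=0$. If $j\ge i+\ell$, then $\sigma_j\ge\sigma_i+\ell$, so $\xi_i$ is $\cF_{\sigma_j}$-measurable and $\E\xi_i\xi_j=0$. Since $|\xi_i|\le1$, the sum has second moment at most $2\ell t$. Apply Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{l:rare}
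Let $(S_m)_{m\ge n}$ be a stationary sequence in a countable set, let $H$ be a set of states, and let $s\in H$. Let $R$ be the event that $S_n=s$ and, for some $m\ge n$,
\[
\#\{i\in[n,m]:S_i=s\}<\eps\,\#\{i\in[n,m]:S_i\in H\}.
\]
Then $R$ has probability at most $\eps$.
\end{lemma}

\begin{proof}
Put $g_i:=\eps1(S_i\in H)-1(S_i=s)$, and let $B$ be the event that $g_n+\cdots+g_m>0$ for some $m\ge n$. The maximal ergodic theorem says that $\E(g_n1_B)\ge0$. Since $R=B\cap\{S_n=s\}$, its probability is at most $\eps$.
\end{proof}

Inequality \eqref{e:rare} follows by taking $H=\{u\}\times\{1,\ldots,k\}$.

\begin{proof}[Proof of Proposition~\ref{p:forms}]
(i) Say that $q$ is \emph{$(F,\eps)$-close} if it satisfies the stated inequalities on transition probabilities.

Suppose $w$ and $\delta$ have the stated property, and let $A$ be elementary with $p(A)>1-\delta p(w)/2$. Since $\Gamma$ is closed, $A$ contains finitely many disjoint cylinders $[wv]$, with $v$ a string over $\Gamma$, whose total $p$-probability given $[w]$ exceeds $1-\delta/2$. This total is a polynomial in finitely many transition probabilities within $\Gamma$. So for suitable $F$ and $\eps$, every $(F,\eps)$-close $q$ has $q([w]\setminus A)\le\delta/2$. It follows that $\kappa(A)\ge\delta/2$, and $p$ is deceptive.

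Now suppose no $w$ and $\delta$ have the property, and fix $\delta>0$. Choose strings $w_1,\ldots,w_r$ of positive probability, ending in recurrent states of $p$, with $p(\bigcup_i[w_i])>1-\delta/2$. Put $\gamma=\delta/(2r)$. For each $i$ there are a finite subset $F$ of the corresponding recurrent class, an $\eps>0$ and a ceiling $f$ such that $q([w_i]\cap V_f)\le\gamma$ for all $(F,\eps)$-close $q$.

Let $O$ be the open event that the losses begin with $w_i$, each $a\in F$ is visited at least $t$ times, and for all $a,b\in F$ the fraction of the first $t$ visits to $a$ that are followed by $b$ is within $\eps/3$ of $p(b|a)$. By recurrence and Lemma~\ref{l:lln}, for large $t$ we have $p([w_i]\setminus O)<\gamma$, and $q(O)\le\gamma$ for every $q\in\cP$ that is not $(F,\eps)$-close. Choose an elementary $A_i\subseteq O$ with $p([w_i]\setminus A_i)<\gamma$. Then $\kappa(A_i)\le\gamma$. The union $A$ of the $A_i$ has $p(A)>1-\delta$ and $\kappa(A)\le\delta/2$. So $p$ is not deceptive.

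(ii) Here $\Gamma$ is the support of the marginal of $p$, and the sets of $(F,\eps)$-close marginals form a base of its $\ell_1$ neighborhoods. If one neighborhood is tight, choose $f$ so that $q(X_i>f(i))\le\delta2^{-i}$ throughout it. Then $q(V_f)\le\delta$ there, and the condition in (i) fails.

If a neighborhood is not tight, there is $\rho>0$ such that $\sup q(X_1>L)>\rho$ for all $L$, the supremum being over that neighborhood. Taking $L=\max_{i\le n}f(i)$ gives $\sup q(V_f)\ge1-(1-\rho)^n$ for every $n$. So $\sup q(V_f)=1$ for every ceiling. When no neighborhood is tight, the condition in (i) therefore holds with $w$ any symbol in $\Gamma$ and $\delta=p(w)/2$.

(iii) The stated condition gives $\kappa(A)\ge\delta p(A)$ for every elementary $A$, so it implies that $p$ is deceptive.

Conversely, let $p$ be deceptive with constant $\delta$, and fix $W$ and $f$. By the ergodic theorem there is $t$ such that, with $p$-probability above $1-\delta$, each $w\in W$ starts at no fewer than $tp(w)/2$ of the positions $1,\ldots,t$. This event contains an elementary event $A$ with $p(A)>1-\delta$, made of cylinders of a common length $\ell\ge t$. Take a nondecreasing ceiling $g\ge f$ that exceeds every symbol in the strings defining $A$. Since $\kappa(A)\ge\delta$, some $q\in\cP$ has $q(A\cap V_g)\ge\delta/2$.

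On $A\cap V_g$ the ceiling $g$ is broken after time $\ell$. So each of the sequences $(X_i,X_{i+1},\ldots)$, $1\le i\le t$, lies in $V_f$. By stationarity of $q$, for every $w\in W$,
\[
q([w]\cap V_f)=\frac1t\sum_{i=1}^tq\bigl((X_i,X_{i+1},\ldots)\in[w]\cap V_f\bigr)
\ge\frac{p(w)}2\,q(A\cap V_g)\ge\frac\delta4\,p(w).\qedhere
\]
\end{proof}

\end{document}
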